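\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\title[Best approximation and parity]
{Polynomials of best approximation and the parity of a function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
G.~G.~Lorentz conjectured that a continuous function on $[-1,1]$ is odd if all its
polynomials of best uniform approximation vanish at the origin. We disprove this
conjecture and its companions on the minimum deviations of odd and even functions.
Every odd function is a uniform limit of counterexamples.
\end{abstract}

\maketitle

\section{Introduction}

Let $f\in C[-1,1]$ be real valued, let $\|\cdot\|$ be the maximum norm on $[-1,1]$,
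and let $\mathbb P_n$ be the space of real polynomials of degree at most $n$. There is
exactly one polynomial $p_n(f)=p_n(\cdot;f)\in\mathbb P_n$ such that
\[
   E_n(f):=\|f-p_n(f)\|=\min_{p\in\mathbb P_n}\|f-p\| .
\]
By uniqueness, $p_n(f)$ inherits the parity of $f$. Thus an odd function satisfies
\begin{equation}\label{A}
   p_n(0;f)=0\quad\text{for all } n\ge0
\end{equation}
and
\begin{equation}\label{B}
   E_{2l-1}(f)=E_{2l}(f)\quad\text{for all } l\ge1,
\end{equation}
while an even function satisfies
\begin{equation}\label{C}
   E_{2l}(f)=E_{2l+1}(f)\quad\text{for all } l\ge0 .
\end{equation}
For the $L_2$-norm the converse statements follow at once from the Legendre expansion
of $f$. In the case of \eqref{B} one has to allow an additive constant.

In the nineteen seventies G.~G.~Lorentz conjectured that, for the maximum norm too,
\eqref{A} forces $f$ to be odd. The companion conjectures say that \eqref{B} forces $f$
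to be odd up to a constant, and that \eqref{C} forces $f$ to be even. We refer to Saff
and Varga \cite{SV} for this circle of problems. They obtained affirmative answers for
entire functions of small exponential type. To our knowledge, the conjectures have
remained open for continuous functions. We show that all three are false.

Few functions have all their best approximations known. The classical example, due to
Bernstein (see \cite{Ach}), is $\sum_j a_jT_{3^j}$ with summable $a_j>0$, where
$T_n(\cos\theta)=\cos n\theta$. Its best approximations are its partial sums. Our
functions are perturbations of such a series with \emph{alternating} coefficients.
The following constants are used throughout.

\begin{notation}\label{not}
Fix integers $b\ge1$ and $k\ge1$. Let $m$ be the least integer with
$M:=3^m\ge4k+4$, and put
\[
   c=\cos^{2k}\frac{\pi}{M},\qquad
   \rho=\Bigl(\frac{3+c}{4}\Bigr)^{1/m},\qquad
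   \beta=\frac{1+3c}{8}.
\]
These numbers do not depend on $b$, and $3/4<\rho<1$. For $j\ge0$ put
\[
   d_j=3^jb,\qquad t_j=(-1)^j\sqrt2\,T_{d_j},\qquad
   \mu_j=\frac{(1-\rho)\rho^j}{120},
\]
and let $d_{-1}=0$. By $\mathcal H$ we denote the set of all sequences
$h=(h_0,h_m,h_{2m},\dots)$ of real polynomials such that
\begin{equation}\label{H}
   \deg h_j<d_j,\qquad x^{2k}\text{ divides }h_j,\qquad
   \|h_j\|\le\frac{1-c}{8}\,\mu_j .
\end{equation}
\end{notation}

\begin{thm}\label{thm1}
There is an affine map $h\mapsto f_h$ from $\mathcal H$ into $C[-1,1]$ with the
following properties.

a) $f_h=\sum_{j\ge0}Q_j$, where $\|Q_j\|=O(\rho^j)$ and
\begin{equation}\label{Q}
   Q_j=\begin{cases}
        (\rho^j+\beta\mu_j)\,t_j+h_j+v_j & \text{if } m\mid j,\\
        \rho^jt_j & \text{otherwise.}
       \end{cases}
\end{equation}
Here $v_0=0$, and $v_j$ is a polynomial of degree less than $d_j$ which is divisible by
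$x^{2k}$ and depends only on the $h_i$ with $i<j$.

b) For $j\ge0$ and $d_{j-1}\le n<d_j$,
\begin{equation}\label{best}
   p_n(f_h)=\sum_{i<j}Q_i,\qquad E_n(f_h)=\frac{\rho^j}{1-\rho}.
\end{equation}
\end{thm}

The polynomials $h_j$ need not have the parity of $t_j$, and so the conjectures fail.
They fail even if any finite number of the lowest coefficients of the wrong parity is
required to vanish.

\begin{cor}\label{cor1}
Let $k\ge1$ be arbitrary.

a) There is a H\"older continuous function $f$ which satisfies \eqref{A} and
\eqref{B} and is not the sum of an odd function and a constant. None of the powers
$1,x^2,\dots,x^{2k-2}$ occurs in any $p_n(f)$.

b) There is a H\"older continuous function $f$ which satisfies \eqref{C} and is not
even. None of the powers $x,x^3,\dots,x^{2k-1}$ occurs in any $p_n(f)$.
\end{cor}

\begin{remark}
For $k=1$ we have $m=2$ and $\rho=0.985\ldots$, and the minimum deviations decay like
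$n^{-\alpha}$ with $\alpha=0.0135\ldots$. We do not decide whether there are Lipschitz
continuous or analytic counterexamples.
\end{remark}

By a theorem of Bernstein \cite{Ber}, every sequence decreasing to zero is the sequence
of minimum deviations of some continuous function. Theorem \ref{thm1} shows that such a
function need not be determined even when the leading coefficients of all its best
approximations are prescribed as well.

\begin{cor}\label{cor2}
There is an infinite-dimensional convex subset of $C[-1,1]$ on which, for every
$n\ge0$, both $E_n(f)$ and the coefficient of $x^n$ in $p_n(f)$ are constant.
\end{cor}

The counterexamples are not isolated.

\begin{thm}\label{thm2}
a) Every odd $g\in C[-1,1]$ is a uniform limit of functions which satisfy \eqref{A}
and \eqref{B} and are not odd. In particular, the odd functions are nowhere dense in
the closed set of all solutions of \eqref{A}.

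b) Every even $g\in C[-1,1]$ is a uniform limit of functions which satisfy \eqref{C}
and are not even.
\end{thm}

The plan of the proof resembles that of Peherstorfer's work \cite{Peh} on minimal polynomials
on several intervals. He first constructs a model function which equioscillates
exactly, and then reaches the true extremal polynomial by a quantitative stability
estimate, in his case a bound for the strong unicity constant.

Our model is $\sum\rho^jt_j$. The peaks of its remainders are cusps. This yields the
stability estimate: a small perturbation cannot move the extremal points off an
explicit finite set. Moreover, the interior peaks come in pairs of equal sign, and the
alternation theorem needs only one peak from each pair. A perturbation of the wrong
parity may therefore lower the other one. This leaves a deficit which the later terms
of the series have to make up. An interpolation operator reduces the deficit by a fixed
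factor every $m$ steps, and the polynomials it produces vanish at the origin.

We use three classical facts, all of which can be found in \cite{Che}.
\begin{itemize}
\item The alternation theorem: on a compact set $K\subset\mathbb R$ with at least $n+2$
points, the best approximation $p\in\mathbb P_n$ to $f\in C(K)$ is unique. It is
characterized by the existence of $n+2$ points of $K$ at which $f-p$ takes the values
$\pm\max_K|f-p|$ with alternating signs.
\item The map $f\mapsto p_n(f)$ is continuous.
\item Bernstein's inequality: for every polynomial $q$,
\begin{equation}\label{bern}
   |q(\cos\theta)-q(\cos\theta')|\le(\deg q)\,\|q\|\,|\theta-\theta'| .
\end{equation}
\end{itemize}

\section{Best approximation of perturbed lacunary series}

In this section we find the best approximations of small perturbations of
$\sum\rho^jt_j$. From $T_3(x)=4x^3-3x$ and $T_2(x)=2x^2-1$ we get
\begin{equation}\label{rec}
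   t_{j+1}=3t_j-2t_j^3,\qquad t_j^2-1=T_{2d_j}.
\end{equation}

\begin{notation}
For $j\ge0$ let
\[
   Y_j=\{x: t_j(x)=\pm1\}
      =\Bigl\{\cos\frac{\nu\pi}{4d_j}:\ \nu\text{ odd},\ 0<\nu<4d_j\Bigr\},
\]
and let $Y_j=\emptyset$ for $j<0$. By \eqref{rec} we have $Y_j\subset Y_{j+1}$ and
$t_{j+1}=t_j$ on $Y_j$. Hence the sign
\[
   \sigma(y):=t_j(y),\qquad y\in Y_j,
\]
does not depend on $j$.
\end{notation}

The first lemma says that a full alternation is available at every level without using
any point of the earlier levels.

\begin{lemma}\label{lem-nodes}
For every $j\ge0$ the set $Y_j\setminus Y_{j-1}$ contains $d_j+1$ points at which
$\sigma$ alternates.
\end{lemma}

\begin{proof}
Split the indices $\nu$ into the groups
\[
   \{1\},\qquad \{4i-1,4i+1\}\quad(0<i<d_j),\qquad \{4d_j-1\},
\]
numbered $i=0,\dots,d_j$. On the $i$-th group $\sigma=(-1)^{i+j}$. This settles the
case $j=0$. For $j\ge1$ the point with index $\nu$ lies in $Y_{j-1}$ if and only if
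$3\mid\nu$. Neither $1$ nor $4d_j-1$ is divisible by $3$, and at most one of the numbers
$4i\pm1$ is. So every group contains a point outside $Y_{j-1}$.
\end{proof}

The next lemma identifies the maxima of the model. Problems of this kind, on maximizing
sums along the orbits of an expanding map, are studied in ergodic optimization; compare
\cite{Bou}. Here a direct argument suffices.

\begin{lemma}\label{lem-sum}
For $j\ge0$, $\tau=\pm1$ and $x\in[-1,1]$,
\[
   \sum_{i\ge j}\rho^i\bigl(1-\tau t_i(x)\bigr)
   \ge\frac13\sum_{i\ge j}\rho^i\bigl|1-\tau t_i(x)\bigr| .
\]
\end{lemma}

\begin{proof}
Put $z_i=\tau t_i(x)$. By \eqref{rec},
\[
   1-z_{i+1}=(z_i-1)(2z_i^2+2z_i-1).
\]
So $z_i>1$ implies $1-z_{i+1}\ge3(z_i-1)$. Let $A$ be the sum of the positive terms of
the series $\sum_{i\ge j}\rho^i(1-z_i)$, and let $-B$ be the sum of its negative terms.
Every negative term is followed by a positive term at least $3\rho$ times as large.
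Hence $A\ge3\rho B\ge2B$, which is equivalent to $A-B\ge(A+B)/3$.
\end{proof}

We come to the stability estimate. The perturbations will be polynomials $q_i$ with
\begin{equation}\label{small}
   \deg q_i\le d_i,\qquad \|q_i\|\le\frac{(1-\rho)\rho^i}{80}.
\end{equation}

\begin{lemma}\label{lem-stab}
Let $j\ge0$, let the $q_i$, $i\ge j$, satisfy \eqref{small}, and let $\psi$ be zero or a
polynomial with $(\deg\psi)\|\psi\|\le\rho^jd_j/100$. Put
\[
   r=\psi+\sum_{i\ge j}(\rho^it_i+q_i).
\]
Then, for $\tau=\pm1$, the function $\tau r$ attains its maximum on $[-1,1]$ only at
points $y\in Y_j$ with $\sigma(y)=\tau$.
\end{lemma}

\begin{proof}
Let $x=\cos\theta$. Among the real numbers $\theta_0$ with $\tau t_j(\cos\theta_0)=1$
choose one nearest to $\theta$. Put $y=\cos\theta_0$ and $\Delta=|\theta-\theta_0|$.
Then $y\in Y_j$ and $\sigma(y)=\tau$. It suffices to prove that $\tau r(x)<\tau r(y)$
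if $\Delta>0$.

For $i\ge j$ we have $\tau t_i(y)=1$, and therefore
\begin{equation}\label{phase}
   \tau t_i(x)=\sqrt2\cos\Bigl(\frac\pi4\pm d_i\Delta\Bigr)
\end{equation}
with a sign which may depend on $i$. We claim that there is an index $I\ge j$ such that
\begin{equation}\label{I}
   d_I\Delta\le\frac{3\pi}4,\qquad |1-\tau t_I(x)|>\frac15 .
\end{equation}

Suppose first that $d_j\Delta>\pi/4$. Every real number is within $3\pi/4$ of the set
$\pm\pi/4+2\pi\mathbb Z$, and every number with nonnegative cosine is within $\pi/4$ of
this set. By the choice of $\theta_0$ it follows that $d_j\Delta\le3\pi/4$ and
$\tau t_j(x)<0$. So $I=j$ will do.

If $d_j\Delta\le\pi/4$, let $I$ be the largest index for which $w:=d_I\Delta\le\pi/4$.
Then $w>\pi/12$. By \eqref{phase}, $|1-\tau t_I(x)|$ equals one of the numbers
\[
   1-\cos w+\sin w>\sin\frac\pi{12},\qquad
   \sqrt{1+\sin2w}-1>\sqrt{3/2}-1 .
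\]
Both exceed $1/5$, and the claim is proved.

Lemma \ref{lem-sum} and \eqref{I} give
\begin{equation}\label{e1}
   \tau\sum_{i\ge j}\rho^i\bigl(t_i(y)-t_i(x)\bigr)\ge\frac{\rho^I}{15}.
\end{equation}
To estimate the perturbation we use \eqref{bern} for $i<I$, where
$d_i\Delta\le3^{i-I}\pi/4$, and the trivial bound for $i\ge I$. Since $3\rho\ge2$,
\begin{equation}\label{e2}
   \sum_{i\ge j}|q_i(y)-q_i(x)|
   \le\frac{\rho^I}{80}\Bigl(\frac\pi4\sum_{l\ge1}(3\rho)^{-l}+2\Bigr)
   \le\frac{3\rho^I}{80}.
\end{equation}
Finally, by \eqref{bern}, \eqref{I} and $\rho\ge1/3$,
\begin{equation}\label{e3}
   |\psi(y)-\psi(x)|\le\frac{\rho^j\,3^{j-I}\,d_I\Delta}{100}
   \le\frac{3\pi}{400}\,\rho^I .
\end{equation}
As $\frac3{80}+\frac{3\pi}{400}<\frac1{15}$, the inequalities \eqref{e1}--\eqref{e3}
yield $\tau r(y)-\tau r(x)>0$.
\end{proof}

The approximation problem now reduces to conditions on the finite sets $Y_j$. Given the
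polynomials $q_j$, we define functions $s_j$ on $Y_j$, the \emph{deficits}, by $s_0=0$
and
\begin{equation}\label{def}
   s_{j+1}=\begin{cases}
            s_j+\sigma q_j & \text{on } Y_j,\\
            0 & \text{on } Y_{j+1}\setminus Y_j .
           \end{cases}
\end{equation}

\begin{thm}\label{thm-crit}
Let the $q_j$, $j\ge0$, satisfy \eqref{small}. Suppose that $s_j\ge0$ for all $j$ and
that $\max s_j\to0$. Then $f=\sum_{j\ge0}(\rho^jt_j+q_j)$ satisfies
\[
   p_n(f)=\sum_{i<j}(\rho^it_i+q_i),\qquad E_n(f)=\frac{\rho^j}{1-\rho}
   \qquad\text{for } d_{j-1}\le n<d_j .
\]
Furthermore,
\begin{equation}\label{Y0}
   f=\frac{t_0}{1-\rho}\quad\text{on } Y_0 .
\end{equation}
\end{thm}

\begin{proof}
Put $r_j=\sum_{i\ge j}(\rho^it_i+q_i)$ and let $y\in Y_j$. For $i\ge j$ we have
$\sigma(y)t_i(y)=1$ and $\sigma(y)q_i(y)=s_{i+1}(y)-s_i(y)$. Since $s_i(y)\to0$, it
follows that
\begin{equation}\label{tele}
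   \sigma(y)\,r_j(y)=\frac{\rho^j}{1-\rho}-s_j(y).
\end{equation}
For $j=0$ this is \eqref{Y0}.

Lemma \ref{lem-stab} with $\psi=0$, together with \eqref{tele} and $s_j\ge0$, shows that
$\|r_j\|\le\rho^j/(1-\rho)$. On $Y_j\setminus Y_{j-1}$ we have $s_j=0$. So by
\eqref{tele} and Lemma \ref{lem-nodes}, $r_j$ takes the values $\pm\rho^j/(1-\rho)$ with
alternating signs at $d_j+1$ points. If $d_{j-1}\le n<d_j$, then $f-r_j\in\mathbb P_n$
and $d_j+1\ge n+2$. The alternation theorem gives $p_n(f)=f-r_j$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

It remains to choose the $q_j$ so that the deficits stay nonnegative and decay like
$\rho^j$. The tool is a damped form of Fej\'er's interpolation operator \cite{Fej}.

\begin{lemma}\label{lem-int}
Let $n\ge1$, and let $Y\subset Y'$ be the zero sets of $T_{2n}$ and $T_{2Mn}$. There is a
linear map $U$ from the real functions on $Y$ into $\mathbb P_{Mn-1}$ such that, for
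every $\varphi$,

a) $U\varphi=\varphi$ on $Y$, and $\|U\varphi\|\le\max|\varphi|$;

b) $|U\varphi|\le c\,\max|\varphi|$ on $Y'\setminus Y$;

c) $x^{2k}$ divides $U\varphi$.
\end{lemma}

\begin{proof}
Fej\'er's polynomials
\[
   F_y(x)=(1-xy)\Bigl(\frac{T_{2n}(x)}{2n(x-y)}\Bigr)^2,\qquad y\in Y,
\]
have degree at most $4n-1$, are nonnegative on $[-1,1]$, and satisfy $F_y(y)=1$ and
$\sum_yF_y\equiv1$; see \cite{Fej} or \cite{Che}. Also $F_y$ vanishes on
$Y\setminus\{y\}$. Put
\[
   U\varphi=(1-T_{2n}^2)^k\sum_{y\in Y}\varphi(y)F_y .
\]
Its degree is at most $4nk+4n-1\le Mn-1$, and a) is clear. The polynomial $1-T_{2n}^2$ is
even and vanishes at $0$, which gives c).

A point of $Y'\setminus Y$ has the form $x=\cos(\nu\pi/(4Mn))$, where $\nu$ is odd and
not a multiple of $M$. Since $M$ is odd, $\nu$ differs by at least $2$ from every odd
multiple of $M$. Hence
\[
   1-T_{2n}(x)^2=\sin^2\frac{\nu\pi}{2M}\le\cos^2\frac\pi M ,
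\]
and b) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $h\in\mathcal H$. We define the $q_j$ in blocks of length $m$, in such a way that for
every multiple $j$ of $m$
\begin{equation}\label{ind}
   0\le s_j\le\mu_j\ \text{ on } Y_j,\qquad s_j=0\ \text{ on } Y_j\setminus Y_{j-m}.
\end{equation}
This is true for $j=0$.

Suppose that $m\mid j$, that the $q_i$ with $i<j$ have been defined, and that
\eqref{ind} holds. If $j=0$, put $u_0=0$. If $j\ge m$, apply Lemma \ref{lem-int} with
$n=d_{j-m}$, so that $Y=Y_{j-m}$ and $Y'=Y_j$, and put $u_j=U(\sigma s_j|_Y)$. In both
cases $\deg u_j<d_j$, the power $x^{2k}$ divides $u_j$, and
\begin{equation}\label{u}
   \|u_j\|\le\mu_j,\qquad \sigma u_j=s_j\ \text{ on } Y_{j-m},\qquad
   |u_j|\le c\mu_j\ \text{ on } Y_j\setminus Y_{j-m}.
\end{equation}
Now define
\[
   q_j=\beta\mu_jt_j+h_j-\tfrac12u_j,\qquad q_{j+1}=\dots=q_{j+m-1}=0 .
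\]
Since $\beta\le1/2$, we have
\[
   \|q_j\|\le\Bigl(\frac{\sqrt2}2+\frac18+\frac12\Bigr)\mu_j
   \le\frac32\,\mu_j=\frac{(1-\rho)\rho^j}{80}.
\]
So \eqref{small} holds for the whole block.

Next we estimate $s_{j+1}=s_j+\sigma q_j$ on $Y_j$, where $\sigma t_j=1$. By \eqref{H}
and the definition of $\beta$,
\[
   \frac c2\,\mu_j\le\beta\mu_j+\sigma h_j\le\frac{1+c}4\,\mu_j .
\]
By \eqref{ind} and \eqref{u}, the remaining part $s_j-\frac12\sigma u_j$ equals
$\frac12s_j\in[0,\frac12\mu_j]$ on $Y_{j-m}$, and it lies in
$[-\frac c2\mu_j,\frac c2\mu_j]$ on $Y_j\setminus Y_{j-m}$. Adding, we obtain on all of
$Y_j$
\[
   0\le s_{j+1}\le\Bigl(\frac{1+c}4+\frac12\Bigr)\mu_j=\rho^m\mu_j=\mu_{j+m}.
\]
By \eqref{def}, each of $s_{j+1},\dots,s_{j+m}$ is this function on $Y_j$, extended by
zero. Thus \eqref{ind} holds with $j+m$ in place of $j$, and the induction is complete.

All deficits are nonnegative and their maxima tend to zero. So Theorem \ref{thm-crit}
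applies to $f_h=\sum(\rho^jt_j+q_j)$ and gives \eqref{best}. Formula \eqref{Q} holds with
$v_j=-u_j/2$. As $U$ is linear, each $q_j$ is an affine function of the $h_i$ with
$i\le j$, and $u_j$ depends only on those with $i<j$. In particular, $h\mapsto f_h$ is
affine.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Every $f_h$ is H\"older continuous. Indeed, by \eqref{bern},
\[
   |f_h(\cos\theta)-f_h(\cos\theta')|
   \le\mathrm{const}\sum_j\rho^j\min(1,3^j|\theta-\theta'|)
   \le\mathrm{const}\,|\theta-\theta'|^\alpha,
\]
where $\alpha\in(0,1)$ is given by $3^{-\alpha}=\rho$, and $\arccos$ is H\"older
continuous.

a) Take $b=2k+1$, $h_0=\frac{1-c}8\mu_0x^{2k}$, and $h_j=0$ for $j>0$. All $t_j$ are odd.
By \eqref{Q} and \eqref{best}, every $p_n(f_h)$ is the sum of an odd polynomial and a
multiple of $x^{2k}$. This proves \eqref{A} and the statement on the powers. We have
$E_n(f_h)<E_{n-1}(f_h)$ only if $n$ is one of the odd numbers $d_j$, so \eqref{B} holds.
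Finally,
\[
   p_b(f_h)=(1+\beta\mu_0)\,t_0+h_0
\]
has a nonconstant even part. Hence $f_h$ is not the sum of an odd function and a
constant.

b) Take $b=2k+2$, $h_0=\frac{1-c}8\mu_0x^{2k+1}$, and $h_j=0$ for $j>0$. Now all $t_j$ and
all $d_j$ are even, and $p_b(f_h)$ is not even. The rest follows as in a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
The set $\mathcal H$ is convex and infinite-dimensional. If $h\ne h'$ and $j$ is the first
index at which they differ, then
\[
   p_{d_j}(f_h)-p_{d_j}(f_{h'})=h_j-h_j'\ne0 .
\]
So the affine map $h\mapsto f_h$ is injective. By \eqref{best}, $E_n(f_h)$ does not depend
on $h$. The coefficient of $x^n$ in $p_n(f_h)$ vanishes unless $n=d_j$ for some $j\ge0$.
In that case it does not depend on $h$ either, because $h_j$ and $v_j$ have degree less
than $d_j$.
\end{proof}

\begin{remark}
The corrections $v_j$ cannot be dispensed with: if $f$ satisfies \eqref{A} and its even
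part is a polynomial, then $f$ is odd. To see this, note that
$f(0)=\lim p_n(0;f)=0$, and suppose that the even part has exact degree $D\ge2$. The error
$e=f-p_{D-1}(f)$ has $D+1$ alternation points $x_i$, and none of them is $0$. Its even part
is $x^2R(x)$ with $R$ of exact degree $D-2$. From $|e(-x_i)|\le|e(x_i)|$ we get
$e(x_i)R(x_i)\ge0$. The divided difference of $R$ at the $x_i$ is zero and its terms are
all nonnegative or all nonpositive. So $R$ vanishes at all $x_i$, which is impossible.
\end{remark}

\section{Proof of Theorem \ref{thm2}}

The point is that, for large $b$, approximation in low degrees sees $f_h$ only on the set
$Y_0$. There it has the parity of $b$, by \eqref{Y0}.

\begin{lemma}\label{lem-glue}
Let $g\in\mathbb P_D$ be odd (respectively even) and let $\varepsilon>0$. If $b$ is odd
(respectively even) and sufficiently large, then for every $h\in\mathcal H$ and every
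$n<D$ the polynomial $p_n(g+\varepsilon f_h)$ is odd (respectively even).
\end{lemma}

\begin{proof}
Put $f=g+\varepsilon f_h$, $p=p_n(f)$ and $\psi=(g-p)/\varepsilon$. By \eqref{best},
$\|f_h\|=1/(1-\rho)$. Since $\|p\|\le2\|f\|$, we have
\[
   \|\psi\|\le\frac{3\|g\|}{\varepsilon}+\frac2{1-\rho}.
\]
This bound does not depend on $b$, and $\psi\in\mathbb P_D$. So for large $b$
Lemma \ref{lem-stab} applies, with $j=0$, to $(f-p)/\varepsilon=\psi+f_h$. It shows that
the $n+2$ alternation points of $f-p$ lie in $Y_0$.

Hence $p$ is also the unique best approximation to $f$ from $\mathbb P_n$ on $Y_0$. This
set is symmetric about the origin, and on it $f=g+\varepsilon t_0/(1-\rho)$ by
\eqref{Y0}. As $t_0$ has the parity of $g$, uniqueness implies that $p$ has this parity
too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
a) By Weierstrass' theorem we may assume that $g\in\mathbb P_D$ is an odd polynomial. Let
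$k=1$ and $\varepsilon>0$. Choose an odd $b>\max(D,3)$ as in Lemma \ref{lem-glue}, and let
$h_0=\frac{1-c}8\mu_0x^2$ and $h_j=0$ for $j>0$. Put $f=g+\varepsilon f_h$. Then
$\|f-g\|=\varepsilon/(1-\rho)$.

For $n<D$ the polynomial $p_n(f)$ is odd by Lemma \ref{lem-glue}. For $n\ge D$ we have
$p_n(f)=g+\varepsilon p_n(f_h)$. In both cases $p_n(0;f)=0$, and for even $n$ the
coefficient of $x^n$ in $p_n(f)$ vanishes. Thus \eqref{A} and \eqref{B} hold. On the other
hand, the even part of $p_b(f)$ is $\varepsilon h_0\ne0$, so $f$ is not odd. As
$\varepsilon$ is arbitrary, this proves the first assertion.

The set of solutions of \eqref{A} is closed because the maps $p_n$ are continuous. The odd
functions form a closed subset of it, and we have just seen that this subset has no
interior points.

b) Argue in the same way with an even polynomial $g$, a large even $b$, and
$h_0=\frac{1-c}8\mu_0x^3$. For odd $n$ the coefficient of $x^n$ in $p_n(f)$ vanishes,
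which is \eqref{C}, while the odd part of $p_b(f)$ is $\varepsilon h_0\ne0$.
\end{proof}

\end{document}
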